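\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ext}{\mathscr E}
\newcommand{\bn}{\mathbf n}

\numberwithin{equation}{section}

\begin{document}

\title[Non-Propagation of Singularities for the Stochastic Wave Equation]
{Non-Propagation of Singularities for the Stochastic Wave Equation in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In one space dimension, failures of the law of the iterated logarithm for the
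stochastic wave equation propagate along characteristic lines. We prove that for
Riesz noise this never happens in higher dimensions. The result covers the nonlinear
equation in dimensions two and three and the linear equation in every dimension
$k\ge2$. Almost surely, every curve in space-time contains a slow point, and the
singular set is totally disconnected and has zero length on every rectifiable curve.
For non-degenerate noise coefficients the singular set nevertheless has full Hausdorff
dimension, and we find the exact order of the distance over which a large oscillation
at a given scale can persist.
\end{abstract}

\maketitle

\section{Introduction}

Fix $k\ge2$ and $\beta\in(0,2)$, and put $H=1-\beta/2$. This paper concerns the
sample functions of the stochastic wave equation
\begin{equation}\label{eq:swe}
\begin{cases}
\partial_t^2u=\Delta u+\sigma(u)\dot W+b(u),\quad t\ge0,\ x\in\R^k,\\
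u(0,x)=\partial_tu(0,x)=0,
\end{cases}
\end{equation}
where $\dot W$ is a centered Gaussian noise with covariance
$\delta(t-s)|x-y|^{-\beta}$. We assume throughout that one of the following holds:
\begin{itemize}
\item $k=2$, and $\sigma$, $b$ are Lipschitz;
\item $k=3$, and $\sigma$, $b$ have bounded Lipschitz derivatives;
\item $k\ge4$, and the equation is linear, that is, $\sigma\equiv1$ and $b\equiv0$.
\end{itemize}
There is a unique random field solution \cite{D99}, and we work with its continuous
version \cite{MS99,DS09}. For the linear equation, Lee and Xiao \cite{LX19} proved an
integral form of strong local nondeterminism and deduced that the exact uniform modulus
of continuity is of order $|h|^H\sqrt{\log(1/|h|)}$. See \cite{L22} for applications to
local times, and \cite{LZ26} for a recent approach to sharp moduli through correlation
bounds. It was pointed out in \cite{LX19} that little is known about the exceptional
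oscillations of $u$ when $k\ge2$.

The study of such oscillations goes back to the fast points \cite{OT74} and the slow
points \cite{K85} of Brownian motion. We call a point $z=(t,x)$ of
$\cO=(0,\infty)\times\R^k$ \emph{singular} if
\[
\limsup_{h\to0}\frac{|u(z+h)-u(z)|}{|h|^H\sqrt{\log\log(1/|h|)}}=\infty,
\]
and \emph{slow} if $|u(z+h)-u(z)|=O(|h|^H)$ as $h\to0$. Here $h$ ranges over
$\R^{1+k}$. The set of singular points is denoted by $\cS$.

When $k=1$, singularities propagate. Walsh \cite{W82,W86} discovered, for the Brownian
sheet and the linear equation with white noise, that a singular point chosen without
looking into the future is followed by a whole characteristic half-line of singular
points. Carmona and Nualart \cite{CN88} extended this to nonlinear equations, Blath
and Martin \cite{BM08} to the semi-fractional Brownian sheet, and Lee and Xiao
\cite{LX22} to the linear equation with Riesz noise. All these proofs use the
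characteristic coordinates $t\pm x$. To our knowledge, it has not been known whether
singularities propagate in any dimension $k\ge2$, even for the linear equation.

Our main results are Theorems \ref{Th:main} and \ref{Th:range}. Theorem \ref{Th:main}
shows that for $k\ge2$ there is no propagation, along light rays or along any other
curve. Almost surely, each singular point is enclosed by arbitrarily small barriers of
slow points, so $\cS$ is totally disconnected. Moreover, $\cS$ has zero length on all
rectifiable curves, and zero area on all light cones, simultaneously. Yet $\cS$ has
Hausdorff dimension $k+1$ in every open set if $\sigma$ has no zeros (Corollary
\ref{Cor:dim}). Theorem \ref{Th:range} measures what is left of propagation. Consider
oscillations of size $\lambda r^H$ at scale $r$, where $\lambda$ lies between
$\sqrt{\log\log(1/r)}$ and $\sqrt{\log(1/r)}$, and put $\theta=\lambda^{-2}\log(1/r)$.
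The longest distance over which such an oscillation persists is of exact order
$rL_k(\theta)$, where
\begin{equation}\label{eq:L}
L_2(\theta)=\theta^2,\qquad L_3(\theta)=\theta\log\theta,\qquad
L_k(\theta)=\theta\quad(k\ge4).
\end{equation}

There are two obstacles. First, an increment of $u$ at $z$ feels $\sigma(u)$ on the
whole backward light cone, so one cannot freeze the coefficient at $z$ as one does for
the heat equation. Proposition \ref{Prop:dom} replaces this step: up to a smoother
term, $u$ is sub-Gaussian with respect to the linear solution. Its proof uses Bony's
paraproduct \cite{B81} and, in the borderline case $k=3$, the decomposition of Seeger,
Sogge and Stein \cite{SSS91}. Second, correlations along the light cone decay too
slowly to be integrable. Proposition \ref{Prop:ind} shows that large oscillations on a
sparse family of balls, of arbitrary sizes, are nevertheless as unlikely as if they
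were independent.

Several other ideas come from elsewhere. We count paths by binary trees, as in
\cite{S12,R15}, except that our leaves lie at different scales. Separating sheets in
fractal percolation were found in \cite{CCGS91}, and thick points of the planar free
field were shown to be totally disconnected in \cite{APP23}. The three cases in
\eqref{eq:L} reflect the principle that the cost of a long excursion cluster is a
capacity; compare \cite{GRS22}. The curve that produces the logarithm in $L_3$ is
modeled on Montgomery-Smith's counterexample to an endpoint Strichartz estimate
\cite{M98}.

\section{Gaussian Domination}

We fix $T>0$. Positive constants $c,C$ may change from line to line, and never depend
on a scale or a frequency. We write $\|\cdot\|_p$ for the norm of $L^p(\P)$, with
$p\ge2$, and $B(z,r)$ for a closed ball in $\R^{1+k}$. For each $r>0$ we fix a maximal
$r$-separated set $\cN_r\subset\R^{1+k}$.

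The wave kernel $G(t)$ has Fourier transform $\sin(t|\xi|)/|\xi|$, and we set $G(t)=0$
for $t<0$. When $k\in\{2,3\}$, it is a positive measure of mass $t$ carried by
$\{|x|\le t\}$. For $0<\alpha<2$ let
\[
\cI_\alpha(\varphi)=\iint\frac{\varphi(x)\varphi(y)}{|x-y|^{\alpha}}\,dx\,dy
=c_{k,\alpha}\int|\widehat\varphi(\xi)|^2|\xi|^{\alpha-k}\,d\xi,
\]
and let $\cI_\alpha(\cdot,\cdot)$ be the associated bilinear form. The stochastic
integral of a predictable process $\Phi$ against $W$ is a continuous martingale with
quadratic variation $\int\cI_\beta(\Phi(s))\,ds$. The solution satisfies
\[
u(t,x)=\int_0^t\!\!\int G(t-s,x-y)\sigma(u(s,y))\,W(ds\,dy)
+\int_0^t\big(G(t-s)*b(u(s))\big)(x)\,ds.
\]
It is the limit in every $L^p(\P)$ of the Picard iterates, which are $L^p$-continuous
and have uniformly bounded moments on $[0,T]\times\R^k$; see \cite{D99,DQ11}. For a
deterministic $g$ and a random field $Y$, the Minkowski and Cauchy--Schwarz
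inequalities give
\begin{equation}\label{eq:mink}
\|\cI_\alpha(gY)\|_{p/2}\le\cI_\alpha(|g|)\,\sup_y\|Y(y)\|_p^2.
\end{equation}
We combine this with Burkholder's inequality without further comment.

Put $e_\xi(t,x)=e^{i(t|\xi|+x\cdot\xi)}$. For a smooth $g$ supported in
$\{1/2\le|\xi|\le2\}$, let $\Ext g(z)=\int e_\xi(z)g(\xi)\,d\xi$. We use the classical
dispersive estimate: for every $M$ there is $M'$ such that
\begin{equation}\label{eq:disp}
|\Ext g(t,x)|\le C\|g\|_{C^{M'}}(1+|t|+|x|)^{-(k-1)/2}
\big(1+\big||t|-|x|\big|\big)^{-M}.
\end{equation}
It follows from stationary phase on the sphere and integration by parts in the radial
variable; see \cite[Chapter VIII]{Stein}.

For a finitely supported signed measure $\mu$ on $[0,T]\times\R^k$, write
$\mu(f)=\int f\,d\mu$ and $G^\mu(s)=\int G(t-s,x-\cdot)\,\mu(dt\,dx)$. For the linear
equation, the variance of $\mu(u)$ is
\begin{equation}\label{eq:V}
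\cV(\mu)=\int_0^T\cI_\beta(G^\mu(s))\,ds
=c_{k,\beta}\int_0^Tds\int|\mu(f_{s,\xi})|^2\,\frac{d\xi}{|\xi|^{k+2H}},
\end{equation}
where $f_{s,\xi}(t,x)=e^{-ix\cdot\xi}\sin((t-s)_+|\xi|)$. In particular,
$\cV(\delta_z-\delta_{z'})\le C|z-z'|^{2H}$. We say that a continuous random field $v$
on $[0,T]\times\R^k$ is \emph{dominated} if there is a constant $C_0$ such that
\begin{equation}\label{eq:dom}
\E\, e^{\mu(v)}\le e^{C_0\cV(\mu)}\quad\text{for all such }\mu.
\end{equation}

\begin{proposition}\label{Prop:dom}
Suppose that $\sigma$ is bounded. Then $u=v+w$ on $[0,T]\times\R^k$, where $v$ is
dominated and $w$ is a.s.\ locally H\"older continuous of some order greater than $H$.
\end{proposition}

\begin{remark}\label{Rem:loc}
For almost sure local statements, boundedness of $\sigma$ is no restriction. Let
$\pi_M$ be smooth, compactly supported and equal to the identity on $[-M,M]$, and let
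$u_M$ solve \eqref{eq:swe} with $\sigma\circ\pi_M$ in place of $\sigma$. Let $\tau$ be
the first time at which $|u|$ reaches $M$ in the cone $\{|x|\le T-t\}$. By the support
property of $G$, \eqref{eq:mink} and Gronwall's lemma, the function
$\sup_{|x|\le T-t}\|\1_{\{t\le\tau\}}(u-u_M)(t,x)\|_2^2$ vanishes. Hence on any compact
set, a.s., $u=u_M$ for some integer $M$. If $\sigma$ has no zeros, then
$\sigma\circ\pi_M$ is also bounded away from zero.
\end{remark}

\begin{proof}[Proof of Proposition \ref{Prop:dom}]
If $k\ge4$, take $v=u$. From now on let $k\in\{2,3\}$.

\emph{Step 1. The decomposition.} Let $\widehat\phi$ be a smooth radial function with
values in $[0,1]$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put
$\phi_N=N^k\phi(N\cdot)$, $\psi_1=\phi$, and $\psi_N=\phi_N-\phi_{N/2}$ for
$N=2,4,8,\dots$. Let $G_N(t)=\psi_N*G(t)$. For a Lipschitz function $F$ define
\[
F^<_N(s)=\phi_{N/8}*F(u(s))\quad(N\ge2),\qquad F_1^<=0,\qquad F_N^>=F(u)-F_N^<.
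\]
The Fourier transform of $F_N^<(s)$ is supported in $\{|\xi|\le N/4\}$, so
$G_N*F_N^<=0$. By the stochastic Fubini theorem, $\psi_N*u(t)=v_N(t)+w_N(t)$, where
\begin{align*}
v_N(t,x)&=\iint G_N(t-s,x-y)\,\sigma_N^<(s,y)\,W(ds\,dy),\\
w_N(t,x)&=\iint G_N(t-s,x-y)\big[\sigma_N^>(s,y)\,W(ds\,dy)+b_N^>(s,y)\,ds\,dy\big].
\end{align*}
Set $v=\sum_Nv_N$ and $w=\sum_Nw_N$. Then $\mu(v)$ is the stochastic integral of
\begin{equation}\label{eq:Phi}
\Phi^\mu(s)=\sum_{N\ge2}\big(\psi_N*G^\mu(s)\big)\,\sigma_N^<(s).
\end{equation}
The $N$th term has frequencies in $\{N/4\le|\xi|\le3N\}$, and $|\sigma_N^<|\le C$.
Plancherel's theorem therefore gives the deterministic bound
\begin{equation}\label{eq:QV}
\int_0^T\cI_\beta(\Phi^\mu(s))\,ds
\le C\int_0^T\sum_{N\ge2}N^{\beta-k}\|\psi_N*G^\mu(s)\|_{L^2}^2\,ds\le C\cV(\mu).
\end{equation}
The same computation gives $\|v_N(z)\|_p\le CN^{-H}$, so the series converge in
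$L^p(\P)$. The exponential martingale and \eqref{eq:QV} yield \eqref{eq:dom}, and $v$
has a continuous version by Kolmogorov's theorem.

\emph{Step 2. A moment bound.} Since $|G_N|\le|\psi_N|*G$, we have
\begin{equation}\label{eq:GN}
\cI_\alpha(|G_N(t)|)+\|G_N(t)\|_{L^1}\le C\qquad(0<\alpha<2,\ t\le T),
\end{equation}
with $C$ depending on $\alpha$. Let $u^{(n)}$ be the Picard iterates, with
$u^{(0)}=0$, and let $h_n(t)$ be the $H$-H\"older seminorm of
$x\mapsto u^{(n)}(t,x)\in L^p(\P)$. Apply Step 1 to $u^{(n+1)}$, with $u^{(n)}$ in the
integrands. For $N\ge2$ we then have $\|F_N^>(s,y)\|_p\le Ch_n(s)N^{-H}$. So, by
\eqref{eq:mink} and \eqref{eq:GN},
\[
N^{2H}\|\psi_N*u^{(n+1)}(t)(x)\|_p^2\le C+C\int_0^th_n(s)^2\,ds.
\]
The Littlewood--Paley characterization of H\"older spaces holds for functions with
values in a Banach space, and gives a bound of the same form for $h_{n+1}(t)^2$. By
induction $h_n(t)^2\le Ce^{Ct}$. Letting $n\to\infty$, we obtain for the solution
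\begin{equation}\label{eq:hold}
\|u(s,x)-u(s,y)\|_p\le C|x-y|^H,\qquad\|F_N^>(s,y)\|_p\le CN^{-H}.
\end{equation}

By scaling, $G_N(t,y)=t\int\psi_N(y-t\zeta)\,G(1,d\zeta)$. Hence
$|\nabla_{t,y}G_N|\le t^{-1}|\psi_N|*G+2|\nabla\psi_N|*G$. Since $G(t)/t$ is a
probability measure and $\cI_\beta(|\psi_N|)\le CN^\beta$, this function has energy
$\cI_\beta$ at most $CN^2$ and $L^1$ norm at most $CN$. It follows that
\begin{equation}\label{eq:wlip}
\|w_N(z)-w_N(z')\|_p\le CN^{1-H}|z-z'|.
\end{equation}

\emph{Step 3. Cancellation.} Let $F\in\{\sigma,b\}$, fix $s,t,x$, and put
$\Psi(y)=G_N(t-s,x-y)F_N^>(s,y)$. We claim that, for large $N$,
\begin{equation}\label{eq:cancel}
\|\widehat\Psi(\xi_0)\|_p\le CN^{-H-\eta}\quad\text{for }|\xi_0|\le\sqrt N,
\qquad\text{where }\eta=\min\{\beta/4,H/2\}<1/2.
\end{equation}
If $k=2$, this follows from \eqref{eq:hold}, because \eqref{eq:disp} gives
$\|G_N(t)\|_{L^1}\le CN^{-1/2}$.

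Let $k=3$. For a unit vector $\bn$, write $\xi^\perp$ for the component of $\xi$
orthogonal to $\bn$. We call $P$ a \emph{plate} with normal $\bn$ if
\[
\widehat P(\xi)=a\big(\xi\cdot\bn/N,\ \xi^\perp/\sqrt N\big),
\]
where $a$ is supported in $[1/4,3]\times\{|\cdot|\le C\}$ and each derivative of $a$
is bounded independently of $N$, $\bn$ and the other parameters. A plate satisfies
\[
|P(y)|\le C_MN^2\big(1+N|y\cdot\bn|+\sqrt N|y^\perp|\big)^{-M}\quad\text{for all }M.
\]
Thus $\|P\|_{L^1}\le C$. Since $|y|^{-\beta}\le|y^\perp|^{-\beta}$ and $\beta<2$, we
also have $\cI_\beta(|P|)\le CN^{\beta/2}$.

On the support of $\widehat P$, the function $|\xi|-\xi\cdot\bn$ and its derivatives
in the rescaled variables are bounded. Hence $P*G(t)$ is $N^{-1}$ times a sum of two
translated plates. Convolving the equation for $u$ with $P$ and using
\eqref{eq:mink}, we get
\begin{equation}\label{eq:Pu}
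\|P*u(s)(x)\|_p\le CN^{-1+\beta/4}=CN^{-H-\beta/4}.
\end{equation}
Next let $h=\bn/N$. We can write $\widehat P(\xi)=(e^{ih\cdot\xi}-1)\widehat P_1(\xi)$
with another plate $P_1$, and then $P*f(x)=\int P_1(x-y)[f(y+h)-f(y)]\,dy$. Suppress
the variable $s$. As $F'$ is Lipschitz, \eqref{eq:hold} gives
\[
\big\|F(u(y+h))-F(u(y))-F'(u(x))[u(y+h)-u(y)]\big\|_p\le CN^{-H}(|x-y|+N^{-1})^H.
\]
Integrating against $|P_1(x-y)|$ and using \eqref{eq:Pu}, we find
\begin{equation}\label{eq:PF}
\|P*F(u(s))(x)\|_p\le C\|P*u(s)(x)\|_p+CN^{-3H/2}\le CN^{-H-\eta}.
\end{equation}
Now take a smooth partition of unity into $O(N)$ cones of aperture $N^{-1/2}$, as in
\cite{SSS91} or \cite[Chapter IX, \S4]{Stein}. It expresses $G_N(t-s)$ as $N^{-1}$
times a sum of $O(N)$ translated plates. The same is true of
$e^{i\xi_0\cdot y}G_N(t-s,y)$, since $|\xi_0|\le\sqrt N$. The convolution of this
function with $F_N^<(s)$ vanishes for $N>16$, and its convolution with $F(u(s))$ at
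$x$ then has modulus $|\widehat\Psi(\xi_0)|$. So \eqref{eq:PF} implies
\eqref{eq:cancel}.

\emph{Step 4. Regularity of $w$.} The drift term of $w_N$ is bounded by
\eqref{eq:cancel} with $\xi_0=0$. For the stochastic term, split the frequencies at
$N^\eta$ and note that $\beta+H<2$:
\[
\cI_\beta(\Psi)\le C\int_{|\xi|\le N^\eta}|\widehat\Psi(\xi)|^2|\xi|^{\beta-k}\,d\xi
+CN^{-\eta H}\cI_{\beta+H}(\Psi).
\]
By \eqref{eq:cancel}, the first term has $L^{p/2}(\P)$ norm at most
$CN^{-2H-2\eta H}$. By \eqref{eq:mink}, \eqref{eq:GN} and \eqref{eq:hold}, the second
has norm at most $CN^{-2H-\eta H}$. Hence $\|w_N(z)\|_p\le CN^{-H-\eta'}$ with
$\eta'=\eta H/2$. Together with \eqref{eq:wlip}, this gives, for $|z-z'|\le1$,
\[
\|w(z)-w(z')\|_p\le C\sum_N\min\{N^{1-H}|z-z'|,\,N^{-H-\eta'}\}
\le C|z-z'|^{(H+\eta')/(1+\eta')}.
\]
The exponent exceeds $H$ and does not depend on $p$. Kolmogorov's theorem completes
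the proof.
\end{proof}

\section{Joint Tails of Oscillations}

For a ball $B$, define the oscillations of first and second order by
\[
\omega_1(f,B)=\sup_{y,y'\in B}|f(y)-f(y')|,\qquad
\omega_2(f,B)=\sup_{y,y'\in B}\Big|f(y)-2f\Big(\frac{y+y'}2\Big)+f(y')\Big|.
\]

\begin{proposition}\label{Prop:ind}
Let $v$ be dominated, let $m\in\{1,2\}$ and $A>0$, and let $\kappa$ satisfy
\begin{equation}\label{eq:kappa}
0<\kappa\le(k-1)/4,\qquad\kappa<m-H.
\end{equation}
There are $c,\lambda_0>0$, depending on $v$ only through $C_0$, with the following
property. Let $B_i=B(z_i,r_i)$, $1\le i\le n$, be any balls in $[0,T]\times\R^k$ such
that
\begin{equation}\label{eq:sparse}
\sum_ir_i\le1,\qquad
\max_i\sum_{i'\ne i}\Big(\frac{r_ir_{i'}}{\operatorname{dist}(B_i,B_{i'})^2}\Big)^\kappa\le A.
\end{equation}
Then, for all $\lambda\ge\lambda_0$,
\[
\P\big(\omega_m(v,B_i)\ge\lambda r_i^H\text{ for }i=1,\dots,n\big)\le e^{-c\lambda^2n}.
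\]
\end{proposition}

\begin{remark}
Condition \eqref{eq:kappa} cannot hold when $k=1$. In polar coordinates, the form
$\mathcal B$ in the proof below is an average, over unit vectors $\bn$, of the
covariance of fractional Brownian motion in the variable $t+x\cdot\bn$. The same
structure underlies the local nondeterminism in \cite[Proposition 2.1]{LX19}. For
$k=1$ a single direction carries half of the weight, whereas for $k\ge2$ it carries
none.
\end{remark}

\begin{proof}[Proof of Proposition \ref{Prop:ind}]
Let $[f]_B$ denote the H\"older seminorm of order $H/2$ on a ball $B$ of radius $r$.
An \emph{atom} on $B$ is a finitely supported signed measure $\mu$ on $B$ that
annihilates polynomials of degree less than $m$ and satisfies
$|\mu(f)|\le r^{-H/2}[f]_B$ for all $f$. If $|f|\le1$ and $f$ is $N$-Lipschitz on $B$,
then
\begin{equation}\label{eq:atom1}
|\mu(f)|\le Cr^{-H}\min\{Nr,(Nr)^{H/2}\}.
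\end{equation}
If $|\partial^\alpha f|\le N^{|\alpha|}$ on $B$ for $|\alpha|\le2$, then
\begin{equation}\label{eq:atom2}
|\mu(f)|\le CN^Ha(Nr),\qquad a(s)=\min\{s^{m-H},s^{-H/2}\}.
\end{equation}
For $m=2$ and $Nr\le1$, this is seen by subtracting the affine Taylor polynomial of $f$.

We first prove that, for any atoms $\mu_i$ on $B_i$,
\begin{equation}\label{eq:bessel}
\cV(\mu_1+\dots+\mu_n)\le Cn.
\end{equation}
Fix $s$ in \eqref{eq:V}. Balls contained in $\{t\le s\}$ contribute nothing. Let
$n(s)$ be the number of balls whose interior meets $\{t=s\}$. By \eqref{eq:atom1}, the
$\xi$-integral for a single atom is at most $C$. So the total contribution of these
balls is at most
\[
C\int_0^Tn(s)^2\,ds\le Cn\sum_ir_i\le Cn.
\]
Let $\mu$ be the sum of the atoms on the remaining balls, which lie in $\{t\ge s\}$.
Expanding the sine shows that the $\xi$-integral for $\mu$ is at most
$\mathcal B(\mu,\mu)$, where
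\[
\mathcal B(\mu,\nu)=\int\mu(e_\xi)\overline{\nu(e_\xi)}\,\frac{d\xi}{|\xi|^{k+2H}}
=\sum_{N\in2^{\mathbb Z}}N^{-2H}\iint\Ext g\big(N(z-z')\big)\,\mu(dz)\,\nu(dz')
\]
and $g(\xi)=(\widehat\phi(\xi)-\widehat\phi(2\xi))|\xi|^{-k-2H}$. By \eqref{eq:atom1},
$\mathcal B(\mu_i,\mu_i)\le C$. By \eqref{eq:disp} and \eqref{eq:kappa}, the function
$\Ext g(z)$ and each of its derivatives are $O(|z|^{-2\kappa})$. Let $i\ne i'$ and
$D=\operatorname{dist}(B_i,B_{i'})$. Applying \eqref{eq:atom2} in each variable gives
\[
|\mathcal B(\mu_i,\mu_{i'})|\le C\sum_{N\in2^{\mathbb Z}}a(Nr_i)\,a(Nr_{i'})\,(ND)^{-2\kappa}
\le C\Big(\frac{r_ir_{i'}}{D^2}\Big)^\kappa.
\]
The last inequality holds because $a(s)s^{-\kappa}$ decays like a power both at $0$
and at $\infty$. Now \eqref{eq:sparse} gives $\mathcal B(\mu,\mu)\le Cn$, and
\eqref{eq:bessel} follows.

We finish by chaining. For $l\ge0$ take a $2^{-l}r_i$-net of $B_i\times B_i$. The
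difference of order $m$ associated with a pair $(y,y')$ is a telescoping sum along
successive nets, starting from the pair $(z_i,z_i)$. The $l$th term of this sum is
$C2^{-lH/2}r_i^H$ times an atom. Hence there are deterministic symmetric families
$\mathcal A_{i,l}$, each of at most $e^{C(l+1)}$ atoms on $B_i$, such that
\[
\omega_m(v,B_i)\le Cr_i^H\sum_{l\ge0}2^{-lH/2}\max_{\mu\in\mathcal A_{i,l}}\mu(v).
\]
Suppose that $\omega_m(v,B_i)\ge\lambda r_i^H$ for all $i$. Dividing by $r_i^H$ and
summing over $i$, we find $l\ge0$ and $\mu_i\in\mathcal A_{i,l}$ with
$\sum_i\mu_i(v)\ge c\lambda n2^{lH/4}$. By \eqref{eq:dom}, \eqref{eq:bessel} and
Chernoff's bound, the probability of this is at most
\[
\sum_{l\ge0}\exp\big(C(l+1)n-c\lambda^2n2^{lH/2}\big).
\]
For large $\lambda$, this is at most $e^{-c'\lambda^2n}$.
\end{proof}

\section{Non-Propagation of Singularities}

We write $\mathcal H^s$ for Hausdorff measure. The null event in the next theorem is
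the same for all curves and sets, so these may depend on the whole sample function.

\begin{theorem}\label{Th:main}
With probability one, the following statements hold.
\begin{enumerate}
\item[(i)] Every point of $\cO$ that is not slow has arbitrarily small open
neighborhoods whose boundaries consist of slow points. Consequently, every connected
subset of $\cO$ with more than one point contains a slow point, and $\cS$ is totally
disconnected.
\item[(ii)] Let $s>0$, and let $\Gamma\subset\cO$ be any set that can be covered by
$O(\varepsilon^{-s})$ balls of radius $\varepsilon$ as $\varepsilon\to0$. Then
$\mathcal H^s(\cS\cap\Gamma)=0$. In particular, $\cS$ has zero length on every
rectifiable curve and zero area on every light cone.
\end{enumerate}
\end{theorem}

\begin{proof}
By Remark \ref{Rem:loc} we may assume that $\sigma$ is bounded. The field $v$ of
Proposition \ref{Prop:dom} has the same slow points and the same singular points as
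$u$. It suffices to work in a fixed closed ball $Q\subset(0,T)\times\R^k$. We use
Proposition \ref{Prop:ind} with $m=1$ and a fixed $\kappa$ satisfying \eqref{eq:kappa}.

(i) Choose $L\ge24$ with $L^\kappa\ge4$, and let $\rho_n=L^{-n}$. For a constant
$\lambda$ to be chosen and for large $J$, define the closed set
\[
S_J=\{\zeta\in Q:\ \omega_1(v,B(\zeta,\rho_n))\le\lambda\rho_n^H\text{ for all }n\ge2J\}.
\]
All its points are slow. We claim that a.s., for all large $J$, every path in $Q$ of
diameter greater than $4\rho_J$ meets $S_J$.

Suppose that such a path $\gamma$ avoids $S_J$. We build a binary tree whose nodes of
generation $n\ge J$ are points of $\cN_{\rho_n}$ within distance $\rho_n$ of $\gamma$.
The root is any such point of generation $J$. If $z$ is a node of generation $n$, then
$\gamma$ contains points $y,y'$ with $|y-z|\le\rho_n$ and $|y'-z|=2\rho_n$. The
children of $z$ are points of $\cN_{\rho_{n+1}}$ nearest to $y$ and to $y'$. They lie
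within $3\rho_n$ of $z$. We attach to $z$ the ball $B_z=B(z,5\rho_n)$. The balls of the
two children are contained in $B_z$, and their distance is at least
$\rho_n-12\rho_{n+1}\ge\rho_n/2$. We stop, and declare $z$ a leaf, as soon as
\begin{equation}\label{eq:leaf}
n\ge2J\quad\text{and}\quad\omega_1(v,B_z)>\lambda\rho_n^H.
\end{equation}
An infinite branch $(z_n)$ would converge to a point $\zeta\in\gamma$ with
$|\zeta-z_n|\le4\rho_n$. Then $B(\zeta,\rho_n)\subset B_{z_n}$ for all $n$, so
$\zeta\in S_J$, which is excluded. By K\"onig's lemma the tree is finite. It has
$q\ge2^J$ leaves.

The balls of the leaves satisfy \eqref{eq:sparse}. Their radii add up to at most
$5\rho_J$, since $L\ge2$. If two leaves lie $l$ and $l'$ generations below their last
common ancestor, the ratio in \eqref{eq:sparse} is at most $100L^{-l-l'}$. Given the
first leaf and $l,l'$, there are at most $2^{l'}$ possibilities for the second. So we
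may take $A=100^\kappa\sum_{l,l'\ge1}2^{l'}4^{-l-l'}$.

There are at most $CL^{(k+1)J}$ possible roots and at most $4^q$ shapes of binary trees
with $q$ leaves. Each child has at most $(7L)^{k+1}$ possible positions. By Proposition
\ref{Prop:ind}, the probability that some tree with the above geometry satisfies
\eqref{eq:leaf} at all its leaves is at most
\[
CL^{(k+1)J}\sum_{q\ge2^J}\big(4\,(7L)^{2(k+1)}e^{-c\lambda^2}\big)^q
\le CL^{(k+1)J}e^{-2^J},
\]
provided that $\lambda$ is large. The Borel--Cantelli lemma proves the claim.

Now let $z$ be an interior point of $Q$ that is not slow. Let $O_J$ be the component of
$z$ in the open set $\operatorname{int}Q\setminus S_J$. It is open and path connected,
so its diameter is at most $4\rho_J$ for large $J$. Its closure then lies in
$\operatorname{int}Q$ for large $J$, and hence $\partial O_J\subset S_J$. A connected
set that contains $z$ and another point must meet $\partial O_J$ for large $J$. This
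proves (i).

(ii) Put $a_0=1/(2\kappa)$ and fix an integer $a>a_0$. For $r=2^{-j}$ let
\[
E_j=\{z\in Q:\ \omega_1(v,B(z,r))\ge Kr^H\sqrt{\log j}\}.
\]
Whatever the constant $K$, each point of $\cS\cap Q$ belongs to infinitely many $E_j$.

Suppose that $E_j$ contains $j$ points whose mutual distances lie between $8j^{a_0}r$
and $2j^ar$. Move each of them to a nearest point of $\cN_r$, and take the balls of
radius $2r$ around the new points. For large $j$ these balls satisfy \eqref{eq:sparse}
with $A=1$. By Proposition \ref{Prop:ind} and a union bound, the probability of this
event is at most
\[
C2^{(k+1)j}\big(Cj^{a(k+1)}\big)^j\,j^{-cK^2j}.
\]
This is summable in $j$ if $K=K(a)$ is large. Thus a.s., for all large $j$, the part
of $E_j$ in any ball of radius $j^ar$ can be covered by $j$ balls of radius
$8j^{a_0}r$.

Take the intersection of these almost sure events over $a$. Given $s$ and $\Gamma$,
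choose $a\ge a_0+3/s$. Cover $\Gamma$ by $O((j^ar)^{-s})$ balls of radius $j^ar$. We
obtain a cover of $\Gamma\cap E_j$ for which the sum of the $s$th powers of the
diameters is at most
\[
C(j^ar)^{-s}\,j\,(j^{a_0}r)^s\le Cj^{-2}.
\]
Summing over $j\ge j_0$ and letting $j_0\to\infty$ gives
$\mathcal H^s(\cS\cap\Gamma\cap Q)=0$.
\end{proof}

\section{Exact Range of a Large Oscillation}

Let $I\subset\cO$ be a compact cube. Denote by $D(r,\lambda)$ the largest diameter of
a connected subset of
\[
E(r,\lambda)=\{z\in I:\ \omega_2(u,B(z,r))\ge\lambda r^H\}.
\]
We use second differences so that a steep but smooth slope, inherited from a larger
scale, is not counted as an oscillation at scale $r$. Recall $L_k$ from \eqref{eq:L}.

\begin{theorem}\label{Th:range}
Suppose that $0<\inf|\sigma|\le\sup|\sigma|<\infty$. There is a finite constant $K$
such that, almost surely, for all sufficiently small $r$ and all $\lambda$ with
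\[
K\sqrt{\log\log(1/r)}\le\lambda\le K^{-1}\sqrt{\log(1/r)},
\]
we have
\begin{equation}\label{eq:range}
K^{-1}\,r\,L_k\Big(\frac{\log(1/r)}{\lambda^2}\Big)\le D(r,\lambda)
\le K\,r\,L_k\Big(\frac{\log(1/r)}{\lambda^2}\Big).
\end{equation}
\end{theorem}

The proof of the lower bound also shows that singular points are abundant.

\begin{corollary}\label{Cor:dim}
If $\sigma$ has no zeros, then a.s.\ $\cS\cap O$ has Hausdorff dimension $k+1$ for
every nonempty open set $O\subset\cO$.
\end{corollary}

We first construct free waves of small energy that stay large along a long curve. Put
\[
c_2(R)=\sqrt R,\qquad c_3(R)=R/\log R,\qquad c_k(R)=R\quad(k\ge4).
\]
Up to constant factors, $c_k$ is the inverse function of $L_k$.

\begin{lemma}\label{Lem:beam}
For every large $R$ there are a curve $\gamma\subset B(0,CR)$ of diameter at least $R$
and a smooth function $g$ supported in $\{1/2\le|\xi|\le2\}$ such that
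\[
\operatorname{Re}\Ext g\ge1\text{ on }\gamma,\qquad\|g\|_{L^2}^2\le Cc_k(R),\qquad
\|g\|_{C^M}\le R^{C_M}\text{ for all }M.
\]
\end{lemma}

\begin{proof}
For $k=2$, take a bump function $0\le g\le C\sqrt R$ of integral $2$ on the rectangle
$\{1\le\xi_1\le3/2,\ |\xi_2|\le R^{-1/2}\}$. Let $\gamma$ be the light ray $(s,-s,0)$,
$0\le s\le R$. On $\gamma$ the phase $s(|\xi|-\xi_1)$ lies in $[0,1/2]$. For $k\ge4$,
take a bump function $0\le g\le CR$ of integral $2$ on the part of the annulus where
$|\xi_1|\le1/R$. Let $\gamma$ be the segment $(0,s,0,\dots,0)$, $0\le s\le R$. On
$\gamma$ the phase lies in $[-1,1]$. In both cases the assertions follow, since
$2\cos1>1$.

Let $k=3$. Hilbert's curve $p:[0,1]\to[0,1]^2$ is H\"older continuous of order $1/2$
and maps Lebesgue measure to Lebesgue measure. Put $y(s)=c_0\sqrt R\,p(s/R)$, with
$c_0>0$ so small that $|y(s)-y(s')|^2\le|s-s'|$. Let $\gamma$ be the curve
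$z(s)=(s,s,y(s))$, $0\le s\le R$.

Let $\chi(\xi)=\chi_0(|\xi|)$, where $\chi_0\ge0$ is smooth, nonzero and supported in
$[1,3/2]$. In polar coordinates,
\[
\operatorname{Re}\Ext\chi(t,x)=\frac{2\pi}{|x|}\int\rho\chi_0(\rho)
\Big[\sin\big((|x|-|t|)\rho\big)+\sin\big((|x|+|t|)\rho\big)\Big]d\rho.
\]
Take $(t,x)=z(s)-z(s')$ with $|s-s'|\ge1$. The second sine contributes
$O(|s-s'|^{-2})$. Moreover,
\[
|x|-|t|=\frac{|y(s)-y(s')|^2}{|x|+|t|}\in[0,1/2].
\]
So the contribution of the first sine is comparable to $|y(s)-y(s')|^2/|s-s'|^2$,
which is at most $1/|s-s'|$.

For each dyadic $\ell\in[1,R/4]$ there is an interval in $[0,R]$ of length $\ell$ on
which $\ell\le|s-s'|\le2\ell$. The set $\{s':|y(s')-y(s)|\le\rho\}$ has measure at most
$C\rho^2$. Hence $|y(s)-y(s')|^2\ge c\ell$ on at least half of that interval. Summing
over $\ell$, we obtain for large $R$
\begin{equation}\label{eq:log}
c\log R\le\int_0^R\operatorname{Re}\Ext\chi\big(z(s)-z(s')\big)\,ds'\le C\log R,
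\qquad0\le s\le R.
\end{equation}
With this $c$, define
\[
g(\xi)=\frac{\chi(\xi)}{c\log R}\int_0^R\overline{e_\xi(z(s'))}\,ds'.
\]
The lower bound in \eqref{eq:log} gives $\operatorname{Re}\Ext g\ge1$ on $\gamma$. The
upper bound, with $\chi^2$ in place of $\chi$, gives $\|g\|_{L^2}^2\le CR/\log R$. The
bounds on the derivatives follow from $|z(s)|\le CR$.
\end{proof}

Next we show that these waves occur in the solution. We use the second moment of an
average of likelihood ratios, a standard device in signal detection \cite{IS03}. From
now on $v$ is the field constructed in Proposition \ref{Prop:dom}, and
\begin{equation}\label{eq:param}
r=2^{-j},\qquad K_0\sqrt{\log j}\le\lambda\le K_0^{-1}\sqrt j,\qquad
\theta=\lambda^{-2}\log(1/r).
\end{equation}

\begin{proposition}\label{Prop:low}
Let $\sigma$ be as in Theorem \ref{Th:range}, let $z_0=(t_0,x_0)\in(0,T)\times\R^k$,
and let $0<\varepsilon\le H$. There are $c,K_0>0$ such that the following holds under
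\eqref{eq:param} for all large $j$. With probability at least $1-j^{-2}$, the ball
$B(z_0,3r^{1-\varepsilon})$ contains a connected set of diameter at least
$crL_k(\theta)$ at each point $z$ of which $\omega_2(v,B(z,r))\ge\lambda r^H$.
\end{proposition}

\begin{proof}
Define $R$ by $c_k(R)=\delta\theta$, where $\delta>0$ is a small constant chosen below.
If $K_0$ is large, Lemma \ref{Lem:beam} applies, and $cL_k(\theta)\le R\le j^2$. Let
$n=\lceil r^{-\varepsilon}\rceil$. For $1\le i\le n$ put $z_i=z_0+(ir,0)$,
$\gamma_i=z_i+r\gamma$ and
\[
U_i(z)=3\lambda r^H\operatorname{Re}\Ext\tilde g\Big(\frac{z-z_i}r\Big),\qquad
\tilde g(\xi)=\frac{g(\xi)}{2\cos|\xi|-2}.
\]
For large $j$, the curves $\gamma_i$ lie in $B(z_0,3r^{1-\varepsilon})$. With
$h=(r,0)$, we have
\begin{equation}\label{eq:Ularge}
U_i(z+h)-2U_i(z)+U_i(z-h)\ge3\lambda r^H,\qquad z\in\gamma_i.
\end{equation}

Let $\vartheta(t)$ be smooth, equal to $0$ near $t=0$ and to $1$ for $t\ge t_0/2$. Set
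\[
f_i=(\partial_t^2-\Delta)(\vartheta U_i)=\vartheta''U_i+2\vartheta'\partial_tU_i.
\]
Then $\int_0^tG(t-s)*f_i(s)\,ds=U_i(t)$ for $t\ge t_0/2$. Since $f_i(s)=0$ for
$s\ge t_0/2$, Plancherel's theorem and \eqref{eq:disp} give
\begin{align}
\|f_i(s)\|_{L^2}^2&\le C\lambda^2c_k(R)\,r^{k-\beta}=C\delta\,r^{k-\beta}\log(1/r),
\label{eq:fL2}\\
|f_i(s,y)|&\le j^Cr^{H-1+(k-1)/2}
\Big(1+\frac{\big|t_0+ir-s-|y-x_0|\big|}r\Big)^{-k-2}.\label{eq:fpt}
\end{align}

\emph{Change of measure.} Put $N=1/r$ and $Y(s)=\phi_{N/8}*(1/\sigma(u(s)))$. This
field is bounded and predictable, and $Yf_i$ has frequencies in
$\{N/4\le|\xi|\le3N\}$. Hence there is a fixed Schwartz function $\Lambda$ such that,
with $\Lambda_N=N^k\Lambda(N\cdot)$, the process $h_i=N^{k-\beta}\Lambda_N*(Yf_i)$
satisfies
\[
\cI_\beta(\varphi,h_i(s))=\int\varphi(y)\,Y(s,y)f_i(s,y)\,dy\quad\text{for all }\varphi.
\]
Consequently
\[
\Big|\int_0^T\cI_\beta(h_i,h_{i'})\,ds\Big|\le\varrho_{ii'}
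:=CN^{k-\beta}\int_0^T\!\!\int(|\Lambda_N|*|f_i|)\,|f_{i'}|\,dy\,ds,
\]
and $\varrho_{ii'}$ is deterministic. By \eqref{eq:fL2}, we can choose $\delta$ so that
$\varrho_{ii'}\le\frac\varepsilon2\log(1/r)$. Convolution with $|\Lambda_N|$ preserves
the bound \eqref{eq:fpt}. Integrating in polar coordinates around $x_0$ and using
$\beta+2H=2$, we therefore also get $\varrho_{ii'}\le j^C(1+|i-i'|)^{-2}$.

Define
\[
Z_i=\exp\Big(\iint h_i\,dW-\frac12\int_0^T\cI_\beta(h_i)\,ds\Big),\qquad
d\P_i=Z_i\,d\P,\qquad\bar Z=\frac1n\sum_{i=1}^nZ_i.
\]
Then $\E Z_i=1$ and $\E(Z_iZ_{i'})\le e^{\varrho_{ii'}}$. It follows that
\begin{equation}\label{eq:Z}
\|Z_i\|_2\le r^{-\varepsilon/4},\qquad
\operatorname{Var}\bar Z\le\frac1{n^2}\sum_{i,i'}\varrho_{ii'}e^{\varrho_{ii'}}
\le j^Cr^{\varepsilon/2}.
\end{equation}

\emph{The field under $\P_i$.} By Girsanov's theorem and \eqref{eq:QV},
$v=\tilde v_i+V_i$, where $\tilde v_i$ is dominated under $\P_i$ with the same constant
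$C_0$. If $k\ge4$, the drift $V_i$ equals $U_i$ for $t\ge t_0/2$. If $k\in\{2,3\}$,
then by \eqref{eq:Phi},
\[
V_i(t,x)=\sum_{N'}\iint G_{N'}(t-s,x-y)\,(\sigma_{N'}^<Yf_i)(s,y)\,dy\,ds.
\]
Only the terms with $N/16\le N'\le16N$ can be nonzero. Replacing $\sigma_{N'}^<Y$ by
$1$ in these terms gives $U_i$. Since $\|G_{N'}(t)\|_{L^2}\le Cr^{1-k/2}$, we have for
$t\ge t_0/2$
\[
|V_i-U_i|\le\Xi_i:=Cr^{1-k/2}\sum_{N/16\le N'\le16N}\int_0^T
\big\|(\sigma_{N'}^<Y-1)f_i(s)\big\|_{L^2}\,ds.
\]
Applying \eqref{eq:hold} to $\sigma$ and to $1/\sigma$ gives
$\|(\sigma_{N'}^<Y)(s,y)-1\|_2\le Cr^H$. So $\|\Xi_i\|_2\le Cr^{2H}\sqrt j$ by
\eqref{eq:fL2}. By \eqref{eq:Z},
\[
\P_i(\Xi_i>r^H)\le r^{-H}\|Z_i\|_2\|\Xi_i\|_2\le Cr^{H/2}.
\]
Each ball $B(z,r)$ with $z\in\gamma_i$ lies in one of $CR^{k+1}$ fixed balls of radius
$2r$. Proposition \ref{Prop:ind}, applied to a single ball, therefore gives
\[
\P_i\big(\omega_2(\tilde v_i,B(z,r))\ge\lambda r^H\text{ for some }z\in\gamma_i\big)
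\le CR^{k+1}e^{-c\lambda^2}.
\]
Outside these two events, \eqref{eq:Ularge} yields
$\omega_2(v,B(z,r))\ge(2\lambda-4)r^H\ge\lambda r^H$ on $\gamma_i$.

Let $\Omega_j$ be the event that the conclusion of the proposition fails. If $K_0$ is
large, we have shown that $\P_i(\Omega_j)\le j^{-3}$ for every $i$. By \eqref{eq:Z},
\[
\P(\Omega_j)\le\E(\bar Z\1_{\Omega_j})+\|\bar Z-1\|_2
\le j^{-3}+j^Cr^{\varepsilon/4}\le j^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:range}]
Take $T$ with $I\subset(0,T)\times\R^k$. Almost surely $\omega_2(w,B(z,r))\le r^H$ for
all $z\in I$ and all small $r$, so we may replace $u$ by $v$. If
$2^{-j}\le r\le2^{1-j}$ and $\lambda\le\lambda'\le2\lambda$, then
\[
E(2^{-j},2\lambda')\subset E(r,\lambda)\subset E(2^{1-j},\lambda'/4).
\]
Hence it suffices to treat parameters as in \eqref{eq:param}, with $\lambda$ a power of
$2$. There are $O(\log j)$ such values of $\lambda$ for each $j$. By the
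Borel--Cantelli lemma, it is enough to show that each bound in \eqref{eq:range} fails
with probability $O(j^{-2})$. For the lower bound, this is Proposition \ref{Prop:low}
with $z_0$ the center of $I$.

For the upper bound, we use Proposition \ref{Prop:ind} with $m=2$ and
$2\kappa=\min\{k-1,3\}/2$. Let $n=\lceil K_1\theta\rceil$, where $K_1$ is a large
constant, and let $d=L_k(n)/n$. Thus $d$ equals $n$, $\log n$ or $1$ according as
$k=2$, $k=3$ or $k\ge4$. In each case
\begin{equation}\label{eq:six}
2\sum_{l=1}^n(ld)^{-2\kappa}\le6.
\end{equation}

Suppose that $E(r,\lambda)$ has a connected subset of diameter greater than $16ndr$.
This subset contains points at distances $8idr$, $1\le i\le n$, from one of its points.
Move them to nearest points of $\cN_r$, and let $B_i$ be the balls of radius $2r$
around the new points. Then $\omega_2(v,B_i)\ge\lambda r^H$ and
$\operatorname{dist}(B_i,B_{i'})\ge2|i-i'|dr$. By \eqref{eq:six}, condition
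\eqref{eq:sparse} holds with $A=6$ when $j$ is large. The number of possible
configurations is at most $Cr^{-(k+1)}(Cn^2)^{(k+1)n}$. Therefore
\[
\P\big(D(r,\lambda)>16rL_k(n)\big)\le Cr^{-(k+1)}\exp\big(Cn\log n-c\lambda^2n\big).
\]
For large $j$ we have $\log n\le2\log j\le2\lambda^2/K_0^2$. If $K_0$ is large, the
right side is thus at most $Cr^{cK_1/2-(k+1)}$, which is at most $Cr$ if $K_1$ is
large. Since $L_k(n)\le CL_k(\theta)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:dim}]
By Remark \ref{Rem:loc}, we may assume that $\sigma$ is as in Theorem \ref{Th:range}.
Fix a cube $I\subset(0,T)\times\R^k$ and a small $\varepsilon>0$. Consider the balls
$B(y,r)$ such that $r=2^{-j}$ is small, $y\in\cN_r\cap I$, and
$\omega_2(v,B(y,2r))\ge j^{1/4}r^H$. Since $\omega_2\le2\omega_1$, a point that lies in
infinitely many of them is singular.

Apply Proposition \ref{Prop:low} with $\lambda=j^{1/4}$. By the Borel--Cantelli lemma
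and Fubini's theorem, a.s., almost every point of $I$ lies in infinitely many of the
enlarged balls $B(y,r^{1-2\varepsilon})$.

We now use the mass transference principle \cite{BV06}. It states that if
$0<\alpha<1$, $r_i\to0$, and $\limsup_iB(y_i,r_i^\alpha)$ has full measure in a cube of
$\R^{k+1}$, then $\limsup_iB(y_i,r_i)$ has dimension at least $\alpha(k+1)$ in that
cube. Hence $\dim(\cS\cap I)\ge(1-2\varepsilon)(k+1)$ a.s. To finish, let
$\varepsilon\to0$ along a sequence and let $I$ range over the rational cubes.
\end{proof}

\end{document}
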